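\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{CM}}
\newcommand{\Grad}{\mathrm{Gr}^{\mathrm{ad}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[The spectrum of time-band limiting on the adelic Grassmannian]
{The spectrum of time-band limiting on\\ the adelic Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

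\begin{abstract}
Every point $W$ of Wilson's adelic Grassmannian defines a time-band limiting operator $K_W$, which at the base point is the sine kernel operator of Landau, Pollak and Slepian. Large classes of such operators are known to commute with, or to reflect, differential operators, but their spectra have remained undetermined.

We solve the direct and the inverse spectral problem for all $K_W$. If $W$ is given by Calogero--Moser matrices $(X,Z)$ of size $k$, then the Fredholm determinant of $K_W$ is obtained from that of the sine kernel by applying a \emph{linear} differential operator of order $k$ in the time-bandwidth product. Its coefficients are read off from the characteristic polynomial of the matrix $S_W=(X-x_1)(Z-z_1)(X-x_2)(Z-z_2)$, where $x_j$ and $z_j$ are the time and band limits. Two operators are isospectral exactly when these polynomials agree, all possible spectra are characterized, and the isospectral classes are the level sets of a completely integrable system on the Calogero--Moser space. The eigenfunctions solve second order equations, and the $n$-th eigenvalue is Slepian's multiplied by $1+2k/n+O(n^{-2})$. The determinant formula and the solution of the inverse problem are also proved for Darboux transformations of the Airy kernel, and the determinant formula for generalized Laplace transforms.
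\end{abstract}
\maketitle

\section{Background}
\subsection{The spectrum of time-band limiting}
How much of a time-limited signal can be recovered from a band of its frequencies is decided by the eigenvalues $\mu_0>\mu_1>\dots>0$ of the integral operator on $L^2(-1,1)$ with kernel
\begin{equation}\label{sine}
\frac{\sin\gamma(p-q)}{\pi(p-q)},\qquad \gamma>0 .
\end{equation}
Two discoveries made this spectrum accessible. Landau, Pollak and Slepian \cite{SP,LP} used the fact that the normalized eigenfunctions $\varphi_n$, which are real and of parity $(-1)^n$, solve the prolate-spheroidal equation
\begin{equation}\label{prolate}
\big((1-p^2)\varphi_n'\big)'-\gamma^2p^2\varphi_n=-\chi_n\varphi_n,\qquad \chi_0<\chi_1<\cdots .
\end{equation}
Jimbo, Miwa, M\^ori and Sato \cite{JMMS} identified the Fredholm determinant of \eqref{sine} with a tau function of the fifth Painlev\'e equation. Tracy and Widom \cite{TW1} found both structures for the Airy kernel, where the second Painlev\'e equation appears.

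The first property is now known in great generality. Casper and Yakimov \cite{CY} constructed commuting differential operators for the kernels built from self-adjoint bispectral functions of rank one, and from self-adjoint Darboux transformations of the Airy and Bessel functions; see also \cite{CGYZ2}. Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ} reached every point of the adelic Grassmannian, for limiting to half-lines. They name the spectral analysis of the new integral operators as the intended application and leave it to future work. To our knowledge, neither the eigenvalues nor the Fredholm determinants of these families have been found. It has also not been known how much of a point of the Grassmannian the spectrum remembers. We answer these questions.

\subsection{The adelic Grassmannian}\label{1.2}
The adelic Grassmannian $\Grad$ classifies the bispectral functions of rank one \cite{DG,W93}. Wilson \cite{W98} proved that it is the disjoint union of the Calogero--Moser spaces
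\[
\CM_k=\{(X,Z)\in\mathrm{Mat}_k(\bbc)^2:\ \rank(I-[X,Z])=1\}/GL_k(\bbc),\qquad k\ge 0 .
\]
Each $\CM_k$ is a smooth irreducible affine variety of dimension $2k$. It is symplectic, being a Hamiltonian reduction of the space of pairs of matrices. We write
\begin{equation}\label{vw}
I-[X,Z]=vw,\qquad X_x=(x-X)^{-1},\qquad Z_z=(z-Z)^{-1},
\end{equation}
with a column $v$ and a row $w$. Our matrices are the negative transposes of Wilson's, so that the KP tau function of $W=(X,Z)$ is $\det(t_1+2t_2Z+3t_3Z^2+\dots-X)$. By Sato's formulas, the wave function and the adjoint wave function are
\begin{equation}\label{psi}
\psi_W(x,z)=e^{xz}\det(I-X_xZ_z),\qquad \psi^\dag_W(x,-z)=e^{-xz}\det(I+X_xZ_z).
\end{equation}
The stratum $\CM_0$ is the single point $W_0$, with wave function $e^{xz}$.

\subsection{Related work}
We use the resolvent formalism for integrable operators of Its, Izergin, Korepin and Slavnov \cite{IIKS}, and the differential equations of \cite{JMMS,TW1,TW2}. The closest earlier result on determinants is due to Bertola and Cafasso \cite{BC}. They describe the effect of a Darboux transformation on such a Fredholm determinant by a finite determinant built from the solution of a Riemann--Hilbert problem. Theorem \ref{master} below is a formula of this type, in which the relation \eqref{vw} makes the values of that solution cancel.

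Linear combinations of derivatives of the Tracy--Widom distribution were observed in a different problem, that of asymptotic correction terms, by Shinault and Tracy \cite{ST} and Bornemann \cite{Bo}. Hamiltonians of the type $\tr S_W$ occur in the many-particle Painlev\'e systems of Takasaki \cite{Ta} and of Bertola, Cafasso and Rubtsov \cite{BCR}, whose autonomous versions are integrable systems of Inozemtsev type. What is new here is that such a system governs the spectra of time-band limiting operators.

Section \ref{results} states Theorems A--E. In Section \ref{sec3} we reduce the Fredholm determinants to finite ones and prove Theorem E. Theorems A and B are proved in Section \ref{sec4}, and Theorems C and D in Section \ref{sec5}. Section \ref{sec6} gives examples.

\section{Statement of Results}\label{results}
\subsection{A linear formula for the Fredholm determinants}
Fix complex numbers $x_1\ne x_2$ and $z_1\neq z_2$. For $W=(X,Z)\in\CM_k$ put
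\begin{equation}\label{S}
S_W=(X-x_1)(Z-z_1)(X-x_2)(Z-z_2).
\end{equation}
This is the symbol of the prolate-spheroidal operator, evaluated on the matrices of $W$. We call $W$ \emph{admissible} if $S_W$ is invertible. In that case, choose smooth simple arcs $\Gamma_1$ from $x_1$ to $x_2$ and $\Gamma_2$ from $z_1$ to $z_2$ that avoid the eigenvalues of $X$ and $Z$, respectively. Let $K_W$ be the trace class operator on $L^2(\Gamma_2)$ with kernel
\begin{equation}\label{KW}
K_W(z,\xi)=\frac1{2\pi i}\int_{\Gamma_1}\psi_W(x,z)\psi_W^\dag(x,-\xi)\,dx .
\end{equation}
Suppose that $\Gamma_1$ is a real interval, $\Gamma_2$ is an imaginary one, and $\psi_W^\dag(x,z)=\overline{\psi_W(\bar x,\bar z)}$. Then $2\pi K_W$ is the operator $EE^*$ of the generalized Fourier transform $E$ with kernel $\psi_W(x,i\omega)$, limited to finite intervals as in Shannon's problem. We impose no such symmetry.

The determinant $\tau(s,\lambda)=\det(1-\lambda K_{W_0})$ depends on the endpoints only through
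\[
s=(x_2-x_1)(z_2-z_1).
\]
For $s=4i\gamma$ it is the Fredholm determinant of \eqref{sine}. Put $D=s\,\partial_s$, and let $e_j(M)$ be the $j$-th elementary symmetric function of the eigenvalues of a matrix $M$.
\medskip

\noindent{\bf Theorem A.} {\em There are universal differential operators $P_j=D^j+\cdots$, $j\geq0$, which are polynomials in $D$ with coefficients in $\bbz[s]$, such that for all $k$ and all admissible $W\in\CM_k$,
\begin{equation}\label{main}
\det(1-\lambda K_W)=\sum_{j=0}^k(-1)^j\,e_j(S_W^{-1})\,P_j\,\tau(s,\lambda).
\end{equation}}

The $P_j$ are given by an explicit recursion in \S\ref{4.2}. The first five are
\[
1,\qquad D,\qquad D^2,\qquad D^3-sD,\qquad D^4-4sD^2+(s^2-2s)D .
\]
Since neither they nor the coefficients in \eqref{main} involve $\lambda$, the same formula holds for every Taylor coefficient in $\lambda$, at any point.

\subsection{The Laplace and Airy pictures}
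For $r,t>0$, let $T_W$ be the reflective operator of \cite{CGYZ}. It acts on $L^2(t,\infty)$ with kernel
\[
T_W(z,\xi)=\int_r^\infty\psi_W(x,-z)\psi_W^\dag(x,-\xi)\,dx .
\]
Let $W^-=(-X,-Z)$ be the image of $W$ under Wilson's sign involution.

The points of $\Grad$ also label Darboux transformations of the Airy function; see \cite{BHY,KR,Ro} and Remark \ref{conditions}. With $J_x=(X^2-Z-x)^{-1}$, these are
\begin{equation}\label{Psi}
\begin{aligned}
\Psi_W(x,z)&=(1+wJ_xXZ_zv)\Ai(x+z)+wJ_xZ_zv\,\Ai'(x+z),\\
\Psi_W^\dag(x,z)&=(1-wZ_zXJ_xv)\Ai(x+z)+wZ_zJ_xv\,\Ai'(x+z).
\end{aligned}
\end{equation}
In the \emph{Airy picture} we fix $r,t\in\bbc$ and replace \eqref{S} and \eqref{KW} by
\[
S_W=(Z-t)(X^2-Z-r),\qquad K_W(z,\xi)=\int_{\Gamma_1}\Psi_W(x,z)\Psi^\dag_W(x,\xi)\,dx .
\]
Here $\Gamma_1$ and $\Gamma_2$ run from $r$ and $t$ to $+\infty$, eventually along the real axis, and avoid the eigenvalues of $X^2-Z$ and $Z$, respectively. We put $s=r+t$ and $D=\partial_s$. Now $\tau(s,\lambda)=\det(1-\lambda K_{W_0})$ is the determinant of the Airy kernel on $L^2(s,\infty)$.
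\medskip

\noindent{\bf Theorem B.} (i) {\em Let $r,t>0$, and let $W\in\CM_k$ be such that $X$ has no eigenvalue in $\bbr\setminus(-r,r)$ and $Z$ has none in $\bbr\setminus(-t,t)$. Put $s=4rt$ and $S_W=(X+r)(Z+t)(X-r)(Z-t)$. With the operators $P_j$ of Theorem A,
\[
\det(1-\lambda\, T_WT_{W^-})=\sum_{j=0}^k(-1)^je_j(S_W^{-1})\,P_j\det(1-\lambda\, T_{W_0}^2).
\]}

(ii) {\em Theorem A holds in the Airy picture, with another universal sequence $P_j$, which begins $1,\ D,\ D^2,\ D^3,\ D^4+2D$.}
\medskip

In particular, part (i) gives the spectrum of $T_W^2$ when $W=W^-$.

\subsection{The inverse spectral problem}
Call the endpoints \emph{physical} if $s=4i\gamma$ with $\gamma>0$ in the setting of Theorem A, or if $r,t\in\bbr$ in the Airy picture. Call two operators \emph{isospectral} if they have the same nonzero eigenvalues, counted with algebraic multiplicity.
\medskip

\noindent{\bf Theorem C.} {\em Fix physical endpoints, in either of the two settings.
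\begin{enumerate}[\rm(i)]
\item For admissible $W\in\CM_k$ and $W'\in\CM_{k'}$, the operators $K_W$ and $K_{W'}$ are isospectral if and only if $k=k'$ and the matrices $S_W$, $S_{W'}$ have the same characteristic polynomial.
\item The Fredholm determinants of the admissible points of $\CM_k$, $k\geq1$, are exactly the functions $(1+p_1D+\dots+p_kD^k)\tau(s,\lambda)$ with $p_j\in\bbc$ and $p_k\neq0$.
\item The functions $\tr S_W,\dots,\tr S_W^k$ are algebraically independent and Poisson commute on $\CM_k$. Each isospectral class is a level set of this completely integrable system and has pure dimension $k$. A generic class is a smooth Lagrangian subvariety.
\item Two spectra, taken for two different physical values of the band limit $z_2$ (respectively $t$), determine a generic $W\in\CM_k$ up to finitely many possibilities.
\end{enumerate}}

\subsection{Eigenvalues and eigenfunctions}
We return to the operators \eqref{KW}. List their nonzero eigenvalues $\mu_0(W),\mu_1(W),\dots$ in order of decreasing modulus, with algebraic multiplicities.
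\medskip

\noindent{\bf Theorem D.} {\em Let $s=4i\gamma$ with $\gamma>0$, and let $W\in\CM_k$ be admissible. Then $K_W$ has infinitely many nonzero eigenvalues, all but finitely many of them are simple, and as $n\to\infty$,
\[
\frac{\mu_n(W)}{\mu_n}=1+\frac{2k}{n}+O(n^{-2}),\qquad
\prod_{m<n}\frac{\mu_m(W)}{\mu_m}=\frac{(-1)^kn^{2k}}{\det S_W}\big(1+O(n^{-1})\big).
\]}

Suppose that $\tau(s,\lambda)\ne0$, and put $F_j=(1-\lambda K_{W_0})^{-1}e^{x_jz}$ for $j=1,2$. The column $F=(F_1,F_2)^T$ solves the Lax equation $F'=A(z)F$ of \cite{JMMS}, in which $A(z)$ is a rational $2\times2$ matrix that does not depend on $W$. Let $A(Z)-X$ denote the $2k\times 2k$ matrix with blocks $A_{ij}(Z)-\delta_{ij}X$.
\medskip

\noindent{\bf Theorem E.} {\em Let $W$ be admissible and $\tau(s,\lambda)\neq0$. The solutions of $\varphi=\lambda K_W\varphi$ correspond bijectively to the rows $\rho=(\rho_1,\rho_2)\in\bbc^{2k}$ with $\rho\,(A(Z)-X)=0$, by
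\[
\varphi(z)=(\rho_1Z_zv)\,F_1(z)+(\rho_2Z_zv)\,F_2(z).
\]
In particular, each of them satisfies a linear differential equation of order at most two with rational coefficients.}
\medskip

By Theorem D, for physical endpoints and $k\ge1$ this describes all but finitely many of the eigenspaces with nonzero eigenvalue.

We do not treat Bessel kernels of generic index. Nor do we treat the Fourier operators of \cite{CGYZ} on two half-lines, which are not compact even for $W_0$.

\subsection{Strategy of the proofs}
The operator $K_W$ is a finite rank perturbation of $K_{W_0}$. The relation \eqref{vw} turns the perturbation determinant into $\det(A(Z)-X)$, up to a factor independent of $\lambda$. This is a polynomial in the Painlev\'e transcendent $h=D\tau/\tau$ and its first two derivatives. A general polynomial of this kind has high order poles at the zeros of $\tau$. Ours has at most simple poles, because its product with $\tau$ is again a Fredholm determinant.

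We show that this forces it to be a linear combination of the $D^j\tau/\tau$. The prolate-spheroidal property enters at this step: the free parameter in the Laurent series of $h$ at its $n$-th pole is the eigenvalue $\chi_n$ in \eqref{prolate}, up to a shift, and so takes infinitely many values. Finally, the coefficients of the linear combination are found on one line in the phase space of the Painlev\'e equation, where $\det(A(Z)-X)$ reduces to the characteristic polynomial of $S_W$.

\section{Calogero--Moser matrices and integrable operators}\label{sec3}
If $C(\zeta)$ is an $n\times n$ matrix function that is holomorphic near the spectrum of $Z$, we write $C(Z)$ for the block matrix $(C_{ij}(Z))$ on $\bbc^n\otimes\bbc^k$. The symbols $X,Z_z,v,w$ refer to the second tensor factor, and constant $n\times n$ matrices act on the first.

\subsection{The kernels}
We have $(x-X)(z-Z)-I=(z-Z)(x-X)-vw$. Taking determinants turns \eqref{psi} into
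\begin{equation}\label{psi2}
\psi_W(x,z)=e^{xz}(1-wX_xZ_zv),\qquad \psi_W^\dag(x,-z)=e^{-xz}(1+wZ_zX_xv).
\end{equation}
Consider either the scalars $f=e^{xz}$, $g=e^{-xz}$, $A_0=x$, $B=z$, or
\begin{equation}\label{airydata}
f=\begin{pmatrix}\Ai(x+z)\\ \Ai'(x+z)\end{pmatrix},\quad g=\big(\Ai'(x+z),\,-\Ai(x+z)\big),\quad A_0=B=\begin{pmatrix}0&1\\x+z&0\end{pmatrix}.
\end{equation}
In both cases $\partial_zf=A_0f$, $\partial_xf=Bf$, $\partial_xg=-gB$ and $[A_0,B]=0$. Moreover $N:=\partial_xA_0=\partial_zB$ is constant. The following is a form of the differential Fay identity.

\begin{lemma}\label{fay}
Put $\cA=A_0(x,Z)-X$. Then
\begin{multline*}
\partial_x\Big[g(x,\xi)\Big(\frac1{z-\xi}+wZ_\xi\cA^{-1}Z_zv\Big)f(x,z)\Big]\\
=g(x,\xi)\,(1+wZ_\xi\cA^{-1}v)\,N\,(1-w\cA^{-1}Z_zv)\,f(x,z).
\end{multline*}
\end{lemma}
\begin{proof}
We have $B(z)Z_z=B(Z)Z_z+N$. Hence the left side is $g(x,\xi)Mf(x,z)$, where
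\[
M=N-Nw\cA^{-1}Z_zv+wZ_\xi\cA^{-1}vN+wZ_\xi\cA^{-1}\big([B(Z),\cA]-N\big)\cA^{-1}Z_zv .
\]
By \eqref{vw}, $[B(Z),\cA]-N=N[X,Z]-N=-Nvw$, and so $M$ factors as stated.
\end{proof}

In the exponential case the right side is $\psi_W(x,z)\psi^\dag_W(x,-\xi)$, by \eqref{psi2}. In the Airy case
\[
\cA^{-1}=\begin{pmatrix}-J_xX&-J_x\\ I-XJ_xX&-XJ_x\end{pmatrix},\qquad \det\cA=\det(X^2-Z-x),
\]
and the right side is $-\Psi_W(x,z)\Psi_W^\dag(x,\xi)$.

\begin{remark}\label{conditions}
On a dense open subset of $\CM_k$ we can take $Z=\diag(\zeta_1,\dots,\zeta_k)$, $X_{ij}=(\zeta_i-\zeta_j)^{-1}$ for $i\neq j$, and all entries of $v,w$ equal to $1$. Write $w\cA^{-1}=(\varrho_1,\dots,\varrho_k)$. Then $\varrho_j(A_0(x,\zeta_j)-X_{jj})=1-\sum_{i\ne j}\varrho_i/(\zeta_j-\zeta_i)$. This says that the constant term of $(1-w\cA^{-1}Z_zv)f$ at $z=\zeta_j$ is $X_{jj}$ times its residue. So $\Psi_W$ is the Darboux transformation of the Airy function defined by the same conditions as $\psi_W$.
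\end{remark}

We now put the three pictures in a common form. Let $\Gamma$ be a finite union of disjoint oriented smooth simple arcs, whose unbounded ends lie on the real axis. Denote its finite endpoints by $z_j$, and put $\epsilon_j=1$ at terminal points and $\epsilon_j=-1$ at initial points. Let $f(z)$ be a column and $g(z)$ a row of $n$ smooth functions on $\Gamma$, exponentially decaying at infinity, such that
\[
g(z)f(z)=0,\qquad f'=A_0f,\qquad g'=-gA_0 .
\]
Here $A_0(z)$ is a matrix polynomial of degree at most one; put $C=A_0'$. Assume that the spectrum of $Z$ misses $\Gamma$ and that $\cA_0=A_0(Z)-X$ is invertible. Define the kernels
\begin{equation}\label{common}
K(z,\xi)=\frac{g(\xi)f(z)}{z-\xi},\qquad K_W(z,\xi)=K(z,\xi)+g(\xi)\,wZ_\xi\,\cA_0^{-1}Z_zv\,f(z).
\end{equation}
By Lemma \ref{fay}, this covers the following three settings, all with $n=2$.
\begin{enumerate}
\item[(F)] Take $\Gamma=\Gamma_2$, $A_0=\diag(x_1,x_2)$, $f=(e^{x_1z},e^{x_2z})^T$ and $g=\frac{1}{2\pi i}(-e^{-x_1z},e^{-x_2z})$. Then $K_W$ is the operator \eqref{KW}.
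\item[(L)] Take $\Gamma=(-\infty,z_1]\cup[z_2,\infty)$ with $z_1<z_2$, and $A_0=\diag(x_1,x_2)=\diag(-r,r)$. On the left ray let $f=(0,e^{rz})^T$ and $g=(e^{rz},0)$. On the right ray let $f=(e^{-rz},0)^T$ and $g=(0,-e^{-rz})$. For $z_1=-t$, $z_2=t$, reflecting the left ray identifies $K_W$ with $\left(\begin{smallmatrix}0&T_W\\T_{W^-}&0\end{smallmatrix}\right)$. Thus $\det(1-\lambda K_W)=\det(1-\lambda^2T_WT_{W^-})$.
\item[(Ai)] Take $\Gamma=\Gamma_2$, with initial point $z_1=t$, and the data \eqref{airydata} at $x=r$. Then $K_W$ is the operator of the Airy picture.
\end{enumerate}

\subsection{The resolvent}
Let $\tau=\det(1-\lambda K)$ be nonzero, and write $Q=(1-\lambda K)^{-1}=1+R$. Put
\begin{gather*}
F=Qf,\qquad G(\xi)=\lambda g(\xi)+\lambda\int_\Gamma g(z)R(z,\xi)\,dz,\\
Y(\zeta)=I+\lambda\int_\Gamma\frac{F(z)g(z)}{\zeta-z}\,dz,\qquad Y_1=\lambda\int_\Gamma Fg\,dz=\int_\Gamma fG\,dz,\\
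A(\zeta)=A_0(\zeta)+[Y_1,C]+\sum_j\frac{A_j}{\zeta-z_j},\qquad A_j=-\epsilon_jF(z_j)G(z_j).
\end{gather*}
The next lemma is classical \cite{IIKS,TW2}. We include its proof to fix the signs.

\begin{lemma}\label{resolvent}
\begin{enumerate}[\rm(i)]
\item $R(z,\xi)=G(\xi)F(z)/(z-\xi)$, and $G(z)F(z)=0$.
\item For $\zeta\notin\Gamma$ the matrix $Y(\zeta)$ is invertible, and $Q\big(\frac{f}{\zeta-z}\big)=\frac{Y(\zeta)^{-1}F(z)}{\zeta-z}$.
\item $F'=AF$ and $Y'=AY-YA_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The commutator $[z,Q]=Q[z,\lambda K]Q$ has kernel $G(\xi)F(z)$.

(ii) Let $m=(\zeta-z)^{-1}$. From $Qm=mQ-m[z,Q]m$ we get $Q(mf)=m(I-U)F$, where $U=\int mfG\,dz$. Multiplying on the right by $\lambda g$ and integrating gives $U=(I-U)(Y-I)$. Hence $(I-U)Y=I$.

(iii) We have $(\partial_z+\partial_\xi)K=g(\xi)Cf(z)$. Integration by parts gives
\[
([\partial,K]\phi)(z)=\int_\Gamma g(\xi)Cf(z)\phi(\xi)\,d\xi-\sum_j\epsilon_jK(z,z_j)\phi(z_j).
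\]
Therefore $[\partial,Q]f=Q[\partial,\lambda K]F=Y_1CF-\sum_j\epsilon_jR(z,z_j)F(z_j)$. Also $Q(A_0f)=A_0F-CY_1F$. Adding these and using (i) gives $F'=AF$. Next, integrate by parts in $Y'$ and use $(Fg)'=AFg-FgA_0$. Writing $A(z)$ and $A_0(z)$ as their values at $\zeta$ plus the differences, we obtain
\[
Y'=A(Y-I)-(Y-I)A_0+[Y_1,C]-\sum_j\frac{\epsilon_jF(z_j)}{\zeta-z_j}\Big(\lambda g(z_j)+\lambda\int_\Gamma g(z)R(z,z_j)\,dz\Big).
\]
The last two terms add up to $A-A_0$.
\end{proof}

\subsection{Reduction to a finite determinant}
\begin{theorem}\label{master}
For the operators \eqref{common} and $\tau\neq0$,
\[
\det(1-\lambda K_W)=\tau\cdot\Theta,\qquad\text{where}\qquad \Theta=\frac{\det(A(Z)-X)}{\det(A_0(Z)-X)} .
\]
\end{theorem}
\begin{proof}
The kernel of $\lambda(K_W-K)$ is $\mathbf q(\xi)\mathbf p(z)$, with the column $\mathbf p=f\otimes Z_zv$ and the row $\mathbf q=\lambda(g\otimes wZ_\xi)\cA_0^{-1}$. Hence $\det(1-\lambda K_W)=\tau\det(I-M)$, where $M=\int_\Gamma(Q\mathbf p)\,\mathbf q\,dz$. Substituting $Z$ for $\zeta$ in Lemma \ref{resolvent}(ii) gives
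\begin{equation}\label{Qp}
Q\mathbf p=Y(Z)^{-1}(F\otimes Z_zv).
\end{equation}
By \eqref{vw}, $Z_zvwZ_z=Z_z^2+[Z_z,X]$. By the definition of $Y$,
\[
\lambda\int_\Gamma Fg\otimes Z_z\,dz=I-Y(Z),\qquad \lambda\int_\Gamma Fg\otimes Z_z^2\,dz=-Y'(Z).
\]
With $Y$ and $Y'$ evaluated at $Z$, we get $M\cA_0=Y^{-1}(-Y'+XY-YX)$. Lemma \ref{resolvent}(iii) now gives
\begin{equation}\label{IM}
(I-M)\cA_0=Y^{-1}\big(YA_0(Z)+Y'-XY\big)=Y^{-1}\big(A(Z)-X\big)Y .
\end{equation}
Taking determinants completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem E]
The equation $\varphi=\lambda K_W\varphi$ means that $\varphi=\kappa\,Q\mathbf p$, where $\kappa=\int_\Gamma\varphi\,\mathbf q\,d\xi$. Its solutions therefore correspond bijectively to the rows $\kappa$ with $\kappa=\kappa M$. By \eqref{IM}, this condition says that $\rho=\kappa Y(Z)^{-1}$ annihilates $A(Z)-X$. The formula for $\varphi$ follows from \eqref{Qp}. Since $F'=AF$, the three functions $\varphi,\varphi',\varphi''$ lie in the $\bbc(z)$-span of $F_1,F_2$, and so they are linearly dependent over $\bbc(z)$.
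\end{proof}

The same proof applies in the settings (L) and (Ai).

\section{Linearity via the Painlev\'e equations}\label{sec4}
In this section we move one endpoint, namely $z_2$ in (F) and (L), and $t$ in (Ai). All other data are fixed. In (F) and (L) we put $\delta=z_2-z_1$, so that $s=(x_2-x_1)\delta$ and $D=\delta\,\partial_{z_2}$. In all settings
\[
h=D\tau/\tau,\qquad h'=Dh,\qquad h''=D^2h .
\]
In (F) and (Ai) the functions $f,g$ are entire. There $\tau$, $R$, $F$ and $G$ do not depend on the choice of the arc, and $\tau$ is holomorphic in the endpoint. Differentiating with respect to a limit of integration gives
\begin{equation}\label{deform}
\begin{aligned}
\partial_{z_j}\log\tau&=-\epsilon_jR(z_j,z_j),& \partial_{z_j}R(z,\xi)&=\epsilon_jR(z,z_j)R(z_j,\xi),\\
\partial_{z_j}F(z)&=\epsilon_jR(z,z_j)F(z_j),& \partial_{z_j}G(\xi)&=\epsilon_jG(z_j)R(z_j,\xi).
\end{aligned}
\end{equation}

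\subsection{The Lax matrix in terms of $h$}
Consider (F) and (L), where $C=0$. The matrices $A_1,A_2$ have rank at most one and trace zero. The coefficient of $\zeta^{-1}$ in $Y'=AY-YA_0$ shows that $A_1+A_2=[Y_1,A_0]$, which has zero diagonal. So
\begin{equation}\label{A12}
A_1=\begin{pmatrix}u&b_1\\c_1&-u\end{pmatrix},\qquad A_2=\begin{pmatrix}-u&b_2\\c_2&u\end{pmatrix},\qquad b_1c_1=b_2c_2=-u^2 .
\end{equation}

\begin{lemma}\label{laxV}
In {\rm(F)} and {\rm(L)},
\begin{equation}\label{entries}
u=\frac{h'}s,\qquad b_2c_1+b_1c_2=h-h'+2u^2,\qquad b_2c_1-b_1c_2=\frac{h''-h'}s,
\end{equation}
and
\begin{equation}\label{PV}
\begin{aligned}
h''^2+4h'^3&=2h'h''+4hh'^2-h'^2+s^2(h-h')^2,\\
Dh''&=-6h'^2+4hh'+2h''-h'-s^2(h-h').
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
We have $R(z_2,z_2)=G(z_2)F'(z_2)$ and $G(z_2)A_2=0$. Hence
\[
h=\delta\tr(A_0A_2)+\tr(A_1A_2)=su+\tr(A_1A_2).
\]
By translation invariance, $\tau$ depends on $z_1,z_2$ only through $\delta$. So \eqref{deform} gives
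\begin{equation}\label{hh}
h-h'=\delta^2\partial_{z_1}\partial_{z_2}\log\tau=-\epsilon_1\epsilon_2\,\delta^2R(z_1,z_2)R(z_2,z_1)=\tr(A_1A_2).
\end{equation}
Since $\tr(A_1A_2)=b_1c_2+b_2c_1-2u^2$, the first two formulas in \eqref{entries} follow. By \eqref{deform} again, $DA_1=[A_2,A_1]$. Thus $Du=b_2c_1-b_1c_2$, which is the third formula.

The identity $b_1c_2\cdot b_2c_1=u^4$ now becomes
\[
(h''-h')^2=(h-h')\big(s^2(h-h')+4h'^2\big).
\]
This is the equation of \cite{JMMS}, and it is the first line of \eqref{PV}. The second line follows on applying $D$ and dividing by $h''-h'$. This divisor is not identically zero, because by \eqref{hh} the coefficient of $\lambda^2$ in $h-h'$ is a nonconstant function of $s$.
\end{proof}

Now consider (Ai). Put $q=\sqrt\lambda F_1(t)$, $p=\sqrt\lambda F_2(t)$, and
\[
u_0=\lambda\int_\Gamma F_1f_1\,dz,\qquad u_1=\lambda\int_\Gamma F_1f_2\,dz .
\]
Tracy and Widom \cite{TW1} proved that
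\[
h=u_0,\quad h'=-q^2,\quad q'=p-hq,\quad 2u_1=h^2-q^2,\quad q''=sq+2q^3,\quad q'^2=h+sq^2+q^4 .
\]
These identities extend to complex $s$ and $\lambda$ by analyticity. As $K$ is symmetric,
\[
[Y_1,C]=\begin{pmatrix}-h&0\\-2u_1&h\end{pmatrix},\qquad A_1=\begin{pmatrix}q\\p\end{pmatrix}(p,\,-q).
\]
Conjugation by $\left(\begin{smallmatrix}1&0\\-h&1\end{smallmatrix}\right)$ does not change $\Theta$, and it takes $A(\zeta)$ to
\begin{equation}\label{laxII}
\begin{pmatrix}0&1\\ r+\zeta-h'&0\end{pmatrix}+\frac1{\zeta-t}\begin{pmatrix}-h''/2&h'\\ h-sh'+h'^2&h''/2\end{pmatrix}.
\end{equation}
The analog of \eqref{PV} is
\begin{equation}\label{PII}
h''^2+4h'^3=4sh'^2-4hh',\qquad Dh''=-6h'^2+4sh'-2h .
\end{equation}

\subsection{The operators $P_j$}\label{4.2}
Regard $h,h',h''$ as indeterminates of \emph{weights} $1,2,3$, and give functions of $s$ weight $0$. In all settings the first equation in \eqref{PV} or \eqref{PII} has the form
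\begin{equation}\label{sigma}
h''^2+4h'^3=E,\qquad\text{with $E\in\bbz[s,h,h',h'']$ of weight at most $5$.}
\end{equation}
Using it, we always \emph{reduce} polynomials to have degree at most one in $h''$. This does not raise the weight. Define $H_j\in\bbz[s,h,h',h'']$ by
\[
H_0=1,\qquad H_{j+1}=DH_j+hH_j,
\]
where $Dh''$ is given by \eqref{PV} or \eqref{PII}. Evaluated on the actual function $h$, the polynomial $H_j$ equals $D^j\tau/\tau$. By induction, $H_j$ has weight $j$, contains $h^j$ with coefficient $1$, and has no constant term if $j\geq1$.

The surface \eqref{sigma} contains the line
\[
\ell:\quad (h,h',h'')=(\eta,0,s\eta)\ \text{ in (F) and (L)},\qquad (h,h',h'')=(\eta,0,0)\ \text{ in (Ai)},
\]
with parameter $\eta$. The restriction $H_j|_\ell\in\bbz[s,\eta]$ is monic of degree $j$ in $\eta$. We define $p_{jm}\in\bbz[s]$ and $P_j$ by
\begin{equation}\label{Pj}
\eta^j=\sum_{m=0}^jp_{jm}\,H_m|_\ell,\qquad P_j=\sum_{m=0}^jp_{jm}D^m .
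\end{equation}
Note that $p_{jj}=1$, and that $p_{j0}=0$ for $j\geq1$. For example, in (F) we have $H_3|_\ell=\eta^3+s\eta$ and $H_4|_\ell=\eta^4+4s\eta^2+(2s-s^2)\eta$.

\begin{lemma}\label{line}
The quotient $\Theta$ is given by a reduced polynomial in $h,h',h''$, which is the same in {\rm(F)} and {\rm(L)}. Its coefficients are rational functions of $s$, regular wherever $W$ is admissible (and $s\neq0$ in {\rm(F)} and {\rm(L)}). Moreover,
\[
\Theta|_\ell=\det(I-\eta S_W^{-1}).
\]
\end{lemma}
\begin{proof}
In (F) and (L), $\Theta$ is a polynomial in the entries of \eqref{A12}, and it is invariant under conjugation of $A$ by diagonal matrices. So it is a polynomial in $u$ and the products $b_ic_j$, and we substitute \eqref{A12} and \eqref{entries}. The line $\ell$ corresponds to $u=b_1=c_2=0$, $b_2c_1=\eta$. There
\[
A(Z)-X=\begin{pmatrix}x_1-X&b_2(Z-z_2)^{-1}\\ c_1(Z-z_1)^{-1}&x_2-X\end{pmatrix},
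\]
and the Schur complement gives
\[
\Theta|_\ell=\det\big(I-\eta(Z-z_2)^{-1}(X-x_2)^{-1}(Z-z_1)^{-1}(X-x_1)^{-1}\big).
\]
In (Ai) we use \eqref{laxII}. On $\ell$ it gives $\det(A(Z)-X)=\det\big(X^2-Z-r-\eta(Z-t)^{-1}\big)$.
\end{proof}

\subsection{The poles of $h$}
For the rest of this section we work in (F) or (Ai). Call $s_0$ physical if $s_0\in i\bbr_{>0}$ in (F), or $s_0\in\bbr$ in (Ai). Near $s_0$ we use the coordinate $\theta=\log(s/s_0)$, respectively $\theta=s-s_0$, so that $D=\partial_\theta$.

\begin{lemma}\label{zeros}
Let $s_0$ be physical. Then $\tau(s_0,\cdot)$ has infinitely many zeros $\lambda_0,\lambda_1,\dots$. At each of them $D\tau\ne0$, and the numbers $c^{(n)}=(D^2\tau/2D\tau)(s_0,\lambda_n)$ are pairwise distinct.
\end{lemma}
\begin{proof}
At the moving endpoint $z_j$, the formulas \eqref{deform} give
\[
\partial_{z_j}\tau=-\epsilon_j\,\tau R(z_j,z_j),\qquad \partial^2_{z_j}\tau=-\epsilon_j\,\big((\partial_z+\partial_\xi)\tau R\big)(z_j,z_j).
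\]
In (F), an affine change of variable and conjugation by $e^{(x_1+x_2)z/2}$ turn $K$ into \eqref{sine}. The conjugation does not affect the two formulas. The eigenvalues $\mu_n$ are simple, so as $\lambda\to\lambda_n=1/\mu_n$ the kernel $\tau R$ tends to a nonzero multiple of $\varphi_n(p)\varphi_n(q)$. A nonzero solution of \eqref{prolate} that is regular at $p=1$ does not vanish there, and \eqref{prolate} gives $2\varphi_n'(1)=(\chi_n-\gamma^2)\varphi_n(1)$. Hence $D\tau\neq0$ and
\[
c^{(n)}=\tfrac12+2\varphi_n'(1)/\varphi_n(1)=\tfrac12+\chi_n-\gamma^2 .
\]

In (Ai), $K$ is equivalent to the square of the operator $V$ on $L^2(0,\infty)$ with kernel $\Ai(s_0+p+q)$. This operator has infinite rank and commutes with $\partial_p\,p\,\partial_p-p(p+s_0)$; see \cite{TW1}. Choose an orthonormal system of joint eigenfunctions $\varphi_n$ for the nonzero eigenvalues $\nu_n$ of $V$, and let $\chi_n$ be their eigenvalues for the differential operator. As before, $\varphi_n(0)\ne0$ and $\varphi_n'(0)=\chi_n\varphi_n(0)$. The $\chi_n$ are distinct, since the solution regular at $0$ is unique up to a factor.

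The kernel of $V$ depends only on $p+q$, so $\nu_m\int\varphi_m^{(i)}\varphi_n=\nu_n\int\varphi_m\varphi_n^{(i)}$ for $i=1,2$. If $\nu_m=-\nu_n$, the case $i=1$ gives $\varphi_m(0)\varphi_n(0)=0$, which is impossible. If $\nu_m=\nu_n$, the case $i=2$ gives $\chi_m=\chi_n$, so $m=n$. Thus the eigenvalues $\nu_n^2$ of $K$ are simple, and the previous argument gives $D\tau\neq0$ and $c^{(n)}=\chi_n$.
\end{proof}

For $\lambda=\lambda_n$ we therefore have, with $c=c^{(n)}$,
\begin{equation}\label{laurent}
h=\theta^{-1}+c+\sum_{m\ge1}a_m\theta^m .
\end{equation}
Say that a Laurent series $\sum_m\phi_m(c)\theta^m$ with coefficients in $\bbc[c]$ has \emph{weight at most $d$} if $\deg\phi_m\le d+m$ for all $m$. That is, $c$ and $\theta^{-1}$ have weight $1$. Weights add under multiplication, $\partial_\theta$ raises the weight by at most one, and holomorphic functions of $\theta$ have weight at most $0$.

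\begin{lemma}\label{series}
The coefficient $a_m$ in \eqref{laurent} is a polynomial in $c$ of degree at most $m$, and this polynomial depends only on $s_0$. Consequently, up to terms of lower weight,
\[
h=\theta^{-1}+c,\qquad h'=-\theta^{-2},\qquad h''=2\theta^{-3}.
\]
\end{lemma}
\begin{proof}
Assume the statement for $a_1,\dots,a_{m-1}$. Substitute the series \eqref{laurent}, truncated before $\theta^m$, into $h''^2+4h'^3-E$. The terms of weight $6$ cancel, so the coefficient of $\theta^{m-5}$ is a polynomial in $c$ of degree at most $m$. Restoring the tail of \eqref{laurent} changes $E$ only by $O(\theta^{m-4})$. It changes $h''^2+4h'^3$ by
\[
\big(4m(m-1)+12m\big)a_m\theta^{m-5}+O(\theta^{m-4}).
\]
Since $4m(m+2)\neq0$, the equation \eqref{sigma} gives the statement for $a_m$.
\end{proof}

\begin{proposition}\label{linear}
\begin{enumerate}[\rm(i)]
\item Let $\Phi$ be a reduced polynomial in $h,h',h''$ with coefficients in $\bbc(s)$. Suppose that, for infinitely many physical $s_0$ and for every zero $\lambda_n$ of $\tau(s_0,\cdot)$, the function $\tau\Phi$ at $\lambda=\lambda_n$ is holomorphic in $s$ at $s_0$. Then the polynomial $\Phi$ is a $\bbc(s)$-linear combination of the $H_j$.
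\item For every physical $s_0$, the entire functions $\lambda\mapsto D^j\tau(s_0,\lambda)$, $j\geq0$, are linearly independent over $\bbc$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We use induction on the weight $d$ of $\Phi$, the case $d=0$ being trivial. Each $H_j$ satisfies the hypothesis, because $\tau H_j=D^j\tau$. After subtracting a multiple of $H_d$, we may assume that $h^d$ does not occur in $\Phi$.

The other reduced monomials of weight $d$ are $h^{d-m}h'^bh''^e$, with $m=2b+3e$ and $e\in\{0,1\}$. There is exactly one for each $m=2,\dots,d$. Take $s_0$ as in the hypothesis, and not a pole of a coefficient of $\Phi$. By Lemma \ref{series}, $\Phi$ expands into a series $\sum_m\phi_m(c)\theta^m$ of weight at most $d$. Its part of weight $d$ is
\begin{equation}\label{top}
\sum_{m=2}^d\kappa_m(s_0)\,\theta^{-m}(\theta^{-1}+c)^{d-m},
\end{equation}
where $\kappa_m$ is the coefficient of the corresponding monomial, times a nonzero constant.

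By hypothesis, $\Phi$ has at most a simple pole when $c=c^{(n)}$. By Lemma \ref{zeros} these are infinitely many values of $c$, so the polynomials $\phi_m$ with $m\le-2$ vanish identically. But \eqref{top} involves only powers $\theta^m$ with $m\leq-2$. Hence \eqref{top} is zero, and all $\kappa_m(s_0)=0$. This holds for infinitely many $s_0$, so all $\kappa_m=0$, and the weight of $\Phi$ is less than $d$.

(ii) For $j\ge1$, the value of $D^j\tau/D\tau$ at $(s_0,\lambda_n)$ is the coefficient of $\theta^{-1}$ in $H_j$, taken at $c=c^{(n)}$. The part of weight $j$ of the series $H_j$ is $(\theta^{-1}+c)^j$ plus a sum of the form \eqref{top}. So this coefficient is a polynomial in $c$ with leading term $jc^{j-1}$. A nontrivial linear relation must involve some $j\geq1$. It would give a nonzero polynomial vanishing at all the $c^{(n)}$, which is impossible.
\end{proof}

\subsection{Proofs of Theorems A and B}
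\begin{proof}[Proof of Theorem A and Theorem B(ii)]
Fix $W$ and all endpoints except the moving one. For all but finitely many physical $s_0$, the moving endpoint is not an eigenvalue of $Z$, and we can choose $\Gamma_2$ to avoid the spectrum of $Z$. The kernel $K_W(z,\xi)$ is holomorphic away from that spectrum. The Fredholm series therefore shows that $\det(1-\lambda K_W)$ is holomorphic in $s$ near $s_0$, for every $\lambda$. By Theorem \ref{master}, this determinant equals $\tau\Theta$ wherever $\tau\neq0$.

Proposition \ref{linear}(i) thus applies to the polynomial $\Theta$ of Lemma \ref{line}, and $\Theta$ is a $\bbc(s)$-linear combination of the $H_m$. Such a combination is determined by its restriction to $\ell$. By Lemma \ref{line} and \eqref{Pj},
\begin{equation}\label{identity}
\Theta=\sum_{j=0}^k(-1)^je_j(S_W^{-1})\sum_{m=0}^jp_{jm}H_m .
\end{equation}
This is an identity of polynomials in $h,h',h''$, and the coefficients on both sides are regular at the given value of $s$. Evaluating it on the function $h$ and multiplying by $\tau$ gives \eqref{main} for $\tau\ne0$. Both sides of \eqref{main} are entire in $\lambda$, so it holds for all $\lambda$.
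\end{proof}

\begin{proof}[Proof of Theorem B(i)]
The polynomials $\Theta$ and $H_m$ are the same in (L) as in (F). So the identity \eqref{identity}, for $x_2=-x_1=r$ and $z_2=-z_1=t$, can be evaluated on the function $h$ of the setting (L). We then apply Theorem \ref{master} and replace $\lambda^2$ by $\lambda$.
\end{proof}

\section{Isospectral classes and eigenvalue asymptotics}\label{sec5}
\subsection{The integrable system}
In this subsection $S=S_W$ is the matrix of either (F) or (Ai).

\begin{lemma}\label{poisson}
The functions $\tr S^m$, $m\geq1$, Poisson commute on $\CM_k$.
\end{lemma}
\begin{proof}
It is enough to prove this on the space of all pairs of matrices, before the reduction. For $f_m=\frac1m\tr S^m$, write $df_m=\tr(f_{m,X}\,dX+f_{m,Z}\,dZ)$. Up to sign, $\{f_m,f_n\}=I(m,n)-I(n,m)$, where $I(m,n)=\tr(f_{m,X}f_{n,Z})$. We show that $I$ is symmetric.

In (F), write \eqref{S} as $S=l_1l_2l_3l_4$, with indices modulo $4$, and put $L_i^{m}=l_{i+1}l_{i+2}\cdots l_{i+4m-1}$. Then $f_{m,X}=L_1^m+L_3^m$ and $f_{m,Z}=L_2^m+L_4^m$. Modulo $4$, every odd index is adjacent to every even one. The product $L_{i+1}^nL_i^m$ is the word of $4(m+n)-2$ consecutive letters starting with $l_{i+2}$. So each term of $I(m,n)$ depends only on $m+n$.

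In (Ai), write $S=l_1l_2$ with $l_1=Z-t$, and put $U_m=S^{m-1}l_1$ and $V_m=l_2S^{m-1}$. Then $f_{m,X}=XU_m+U_mX$ and $f_{m,Z}=V_m-U_m$. Therefore
\[
I(m,n)=\tr X\big((l_1l_2)^{m+n-1}+(l_2l_1)^{m+n-1}-U_mU_n-U_nU_m\big),
\]
which is symmetric.
\end{proof}

\begin{lemma}\label{fibers}
Every fiber of the map $(\tr S,\dots,\tr S^k):\CM_k\to\bbc^k$ is nonempty and of pure dimension $k$.
\end{lemma}
\begin{proof}
Put $M=X-Z$ and $d=1$ in (F), and $M=X$ and $d=2$ in (Ai). We claim that the map $\CM_k\to\bbc^{2k}$ given by the characteristic polynomials of $S$ and $M$ is proper.

Suppose not. Then some sequence leaves every compact subset of $\CM_k$ and has bounded image. Put $\|(X,Z)\|=\max(\|X\|,\|Z\|^{1/d})$. Choose representatives $(X_n,Z_n)$ whose size $\nu_n=\|(X_n,Z_n)\|$ is at most twice the infimum over their conjugates. The condition $\rank(I-[X,Z])=1$ is closed, since the trace of $I-[X,Z]$ is $k$. Hence $\nu_n\to\infty$.

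Let $(X,Z)$ be a limit point of $(X_n/\nu_n,Z_n/\nu_n^d)$. All its conjugates have size at least $\frac12$, and $\rank[X,Z]\le1$. Moreover, $X-Z$ and $XZXZ$ are nilpotent in (F), while $X$ and $Z(X^2-Z)$ are nilpotent in (Ai). Two matrices whose commutator has rank at most one are simultaneously triangularizable \cite{Gu}. The nilpotency conditions force all diagonal entries of $X$ and $Z$ to vanish in such a basis. So suitable conjugates of $(X,Z)$ tend to zero, a contradiction.

A proper morphism of affine varieties is finite. As $\dim\CM_k=2k$, our map is also surjective. The fibers in the lemma are preimages of $k$-dimensional affine subspaces, so they are nonempty and of dimension at most $k$. They are defined by $k$ equations, so every component has dimension at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(i) Two trace class operators are isospectral exactly when their Fredholm determinants agree. By Proposition \ref{linear}(ii), the functions $P_j\tau(s,\cdot)$ are linearly independent. So by \eqref{main}, the determinant of $K_W$ and the polynomial $\det(I-\eta S_W^{-1})$ determine each other. This polynomial has degree exactly $k$.

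(ii) By Lemma \ref{fibers}, every polynomial of degree $k$ with constant term $1$ has the form $\det(I-\eta S_W^{-1})$. The linear map $\eta^j\mapsto P_j$ is unitriangular, and it preserves constant terms.

(iii) This follows from (i), Lemmas \ref{poisson} and \ref{fibers}, and generic smoothness.

(iv) Let $S$ and $S'$ be the matrices for the two band limits. By (i), it suffices to show that their characteristic polynomials define a dominant map $\CM_k\to\bbc^{2k}$. Use the coordinates of Remark \ref{conditions}, with $X_{ii}=a_i/\varepsilon$. The matrices $\varepsilon^2S$ and $\varepsilon^2S'$ are polynomial in $\varepsilon$. At $\varepsilon=0$ they equal $\diag(a_i^2\pi(\zeta_i))$ and $\diag(a_i^2\pi'(\zeta_i))$. Here $\pi(\zeta)$ is $(\zeta-z_1)(\zeta-z_2)$ or $\zeta-t$, and $\pi'$ is the same polynomial for the second band limit. Since $\pi/\pi'$ is not constant, the Jacobian of the two characteristic polynomials with respect to $(a_i,\zeta_i)$ is not identically zero at $\varepsilon=0$. The same then holds for small $\varepsilon\neq0$.
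\end{proof}

\subsection{Proof of Theorem D}
We need two facts about the sine kernel, for fixed $\gamma$:
\begin{equation}\label{facts}
\mu_{n+1}/\mu_n=O(n^{-2}),\qquad \varphi_n(1)^2=n+O(1).
\end{equation}
The first follows from the asymptotic formula $\mu_n\sim2\pi(\gamma/4)^{2n+1}(n!)^{-2}$; see \cite{Wi,ORX}. For the second, expand $\varphi_n=\sum_j\beta_j\bar P_j$ in orthonormal Legendre polynomials, for which $\max|\bar P_j|=\bar P_j(1)=(j+\frac12)^{1/2}$. By \eqref{prolate},
\[
\big(\chi_n-j(j+1)\big)\beta_j=\gamma^2\langle p^2\varphi_n,\bar P_j\rangle,
\]
and $|\chi_n-n(n+1)|\le\gamma^2$ by the min-max principle. The Bessel and Cauchy--Schwarz inequalities give $\sum_{j\ne n}\beta_j^2=O(n^{-2})$ and $\sum_{j\neq n}|\beta_j|\bar P_j(1)=O(n^{-1/2})$. This proves \eqref{facts}.

The resolvent kernel of \eqref{sine} is
\[
\wt R(p,q)=\sum_{m\ge0}\frac{\lambda\mu_m}{1-\lambda\mu_m}\varphi_m(p)\varphi_m(q).
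\]
By \eqref{deform} and \eqref{hh}, we have $h=-2\wt R(1,1)$ and $h-h'=4\wt R(1,-1)^2$. Let $\lambda$ lie on the circle $C_n$ of radius $(\mu_{n-1}\mu_n)^{-1/2}$, with $n$ large. By \eqref{facts},
\[
\sum_{m<n}|\lambda\mu_m|^{-1}\varphi_m(1)^2=O(1),\qquad \sum_{m\geq n}|\lambda\mu_m|\,\varphi_m(1)^2=O(1),
\]
and all the factors $|\lambda\mu_m|^{\mp1}$ in these sums are $O(n^{-1})$. Put $\sigma_n=2\sum_{m<n}\varphi_m(1)^2=n^2+O(n)$. Uniformly on $C_n$ we obtain
\[
h=\sigma_n+O(1),\qquad \wt R(1,-1)=-\sum_{m<n}(-1)^m\varphi_m(1)^2+O(1)=O(n).
\]
Hence $h'=O(n^2)$, and \eqref{PV} gives $h''=O(n^3)$. It follows that every monomial of weight at most $k$ other than $h^k$ is $O(n^{2k-2})$. So \eqref{identity} yields
\[
\Theta=\frac{(-1)^k\sigma_n^k}{\det S_W}\big(1+O(n^{-2})\big)\qquad\text{on }C_n .
\]

For large $n$, therefore, $\Theta$ has winding number zero on $C_n$. The entire function $\det(1-\lambda K_W)=\tau\Theta$ then has exactly $n$ zeros inside $C_n$, as $\tau$ does. In particular, it has one simple zero between $C_n$ and $C_{n+1}$. Write
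\[
\Theta(\lambda)=\Theta_n(\lambda)\prod_{m<n}\frac{\mu_m(W)}{\mu_m}\cdot\frac{1-(\lambda\mu_m(W))^{-1}}{1-(\lambda\mu_m)^{-1}} .
\]
Here $\Theta_n$ is holomorphic and without zeros in the closed disc, and $\Theta_n(0)=1$. Averaging logarithms over $C_n$ gives
\[
\prod_{m<n}\frac{\mu_m(W)}{\mu_m}=\frac{(-1)^k\sigma_n^k}{\det S_W}\big(1+O(n^{-2})\big).
\]
This implies the second formula of the theorem. The first follows on dividing the formulas for $n+1$ and $n$, because $\sigma_{n+1}/\sigma_n=1+2/n+O(n^{-2})$. \qed

\section{Examples}\label{sec6}
\subsection{The first Calogero--Moser stratum}
Take $\Gamma_1=[-1,1]$, $\Gamma_2=i[-\gamma,\gamma]$ and $(X,Z)=(a,ib)$, with real numbers $|a|>1$ and $|b|>\gamma$. Then
\[
\psi_W(x,i\omega)=e^{ix\omega}\Big(1+\frac{i}{(x-a)(\omega-b)}\Big),
\]
and $K_W$ is a positive operator. Put $\Delta=(a^2-1)(b^2-\gamma^2)=-S_W$. Theorem A reads
\[
\det(1-\lambda K_W)=\tau+\Delta^{-1}\gamma\,\partial_\gamma\tau .
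\]
The coefficient of $\lambda$ gives $\tr K_W=\frac{2\gamma}\pi(1+\Delta^{-1})$, which agrees with the integral of $\frac1{2\pi}|\psi_W|^2$ over the rectangle. The nonzero eigenvalues of $K_W$ are the roots $\mu$ of
\[
\sum_{m\geq0}\frac{2\mu_m\varphi_m(1)^2}{\mu-\mu_m}=\Delta ,
\]
so they interlace with Slepian's. They stay constant as $(a,b)$ moves along a curve $\Delta=\mathrm{const}$.

\subsection{A point of the second stratum}
Let $X=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Then $\psi_W(x,z)=e^{xz}(1-\frac2{xz})$, which differs from its adjoint. With $\Pi=x_1x_2z_1z_2\neq0$,
\[
\det(1-\lambda K_W)=\tau-\Big(\frac2\Pi+\frac{1+(x_1+x_2)(z_1+z_2)}{\Pi^2}\Big)D\tau+\frac1{\Pi^2}D^2\tau .
\]

\subsection{A reflective operator}
The point $X=Z=0$ of $\CM_1$ has the Bessel wave function $e^{xz}(1-\frac1{xz})$ and satisfies $W=W^-$. The positive operator $T_W$ has kernel
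\[
e^{-r(z+\xi)}\Big(\frac1{z+\xi}+\frac1{rz\xi}\Big),
\]
and Theorem B(i) gives
\[
\det(1-\lambda T_W^2)=\Big(1-\frac{1}{r^2t}\,\partial_t\Big)\det(1-\lambda T_{W_0}^2).
\]

\subsection{Large gaps in the Airy picture}
Let $\lambda=1$, so that $\tau$ is the Tracy--Widom distribution $F_2$. Fix $r\in\bbr$ and $W\in\CM_k$ with $\det(X^2-Z-r)\neq0$, and let $t\to-\infty$. The function $q$ is the Hastings--McLeod solution, with $q^2\sim-s/2$ \cite{HM}. Hence $h\sim s^2/4$ and $q'^2=o(s^2)$. After conjugation by $\diag(1,|t|^{-1/2})$, the matrix \eqref{laxII} at $\zeta=Z$ equals $\frac12|t|^{1/2}\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)+o(|t|^{1/2})$. Theorem \ref{master} gives
\[
\det(1-K_W)\sim\frac{(t/4)^k}{\det(X^2-Z-r)}\,F_2(r+t).
\]
So the large gap asymptotics of the Airy kernel, including the constant factor, carries over to all of its Darboux transformations \eqref{Psi}.

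\end{document}
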